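# A short proof of the Liouville theorem for the CR Yamabe equation on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every positive solution of the CR Yamabe equation on $\mathbb H^n$ is a Jerison–Lee bubble. One argument covers all $n\ge1$, with no assumption at infinity. We localize the Jerison–Lee identity with a cutoff evaluated at a regularized parameter of the bubble that osculates the solution. Two integrations by parts then give a universal local estimate, and the theorem follows by scaling.

## 1. Introduction

On $\mathbb H^n=\mathbb C^n\times\mathbb R$, with coordinates $(z,t)$, let
$$
Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t,\qquad Z_{\bar\alpha}=\partial_{\bar z_\alpha}-iz_\alpha\partial_t .
$$
Write $\varphi_\alpha=Z_\alpha\varphi$, $\varphi_{\alpha\bar\beta}=Z_{\bar\beta}Z_\alpha\varphi$, and so on. Repeated indices are summed. The sub-Laplacian is $\Delta\varphi=\varphi_{\alpha\bar\alpha}+\varphi_{\bar\alpha\alpha}$. As in [2], we consider smooth positive solutions of
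$$
-\Delta u=2n^2u^{\frac{n+2}{n}}. \tag{1}
$$

**Theorem 1.** *Let $n\ge1$ and let $u$ be a positive solution of (1) on $\mathbb H^n$. Then there are $\lambda\in\mathbb C$ and $\mu\in\mathbb C^n$ with $\operatorname{Im}\lambda>|\mu|^2/4$ such that*
$$
u(z,t)=\frac{(\operatorname{Im}\lambda-|\mu|^2/4)^{n/2}}{\big|\,t+i|z|^2+\mu\cdot z+\lambda\,\big|^{n}} .
$$

### Previous results

Jerison and Lee [5] proved this for $u\in L^{2+2/n}$, using a divergence identity modelled on Obata's method.

Catino, Li, Monticelli and Roncoroni [2] proved it for $n=1$ with no further hypothesis. They also proved it for $n\ge2$ when $u\le C(1+|\xi|^n)^{-1}$, where $|\xi|=(|z|^4+t^2)^{1/4}$. For $n=1$ they use a weighted form of the identity, a lower bound for superharmonic functions, and four coupled integral estimates. For $n\ge2$ they use a separate argument, which needs a gradient estimate obtained from a Bochner formula. Flynn and Vétois [4] treated $n\geq 2$ under the weaker condition $u\le C|\xi|^{2-n}$, also by a chain of weighted integral estimates.

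J. Li [6] removed all hypotheses for $n\ge2$. His proof combines the Green representation, Morrey bounds, an isolation theorem for bubbles, quantization of the Jerison–Lee defect, an iteration on growth exponents, and a doubling argument. It relies on [2] to cover $n=1$. According to [6], J.-H. Li, Y.-L. Liu and X.-N. Ma obtained the same result independently, by an interaction argument and a decomposition into packets; I have not seen their manuscript. A proof by moving spheres was proposed by C. Liu [7]; see [6, §1.1] for the difficulty that this method faces on $\mathbb H^n$.

### What is new

The statement of Theorem 1, which contains both main theorems of [2], is therefore known. The contribution of this paper is its proof, which goes through the following local estimate. To my knowledge the estimate is new.

Put $f=\frac1n\log u$, $B_R=\{|\xi|<R\}$, and
$$
D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad 
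E_{\alpha\bar\beta}=f_{\alpha\bar\beta}-\tfrac1n f_{\nu\bar\nu}\,\delta_{\alpha\beta},\qquad S=|D|^2+|E|^2,
$$
where matrices carry the Hilbert–Schmidt norm.

**Theorem 2.** *Let $n\geq 1$. If $u$ is a positive solution of (1) in a neighbourhood of $\overline{B_R}$, then*
$$
\int_{B_{R/2}}u^2S\le \frac{C(n)}{R^2}.
$$

The proofs use only the product rule, the Cauchy–Schwarz inequality and the divergence theorem. They need no potential theory, maximum principle, gradient estimate, compactness or iteration. We also prove the two facts that [2] quotes from [5]: the divergence identity (§2), and the identification of the solutions with $S=0$ (§5).

The idea is as follows. Testing the Jerison–Lee identity with an ordinary cutoff produces an error that is *linear* in $D$, $E$ and a related vector $T$. After Cauchy–Schwarz, one is left with a term at least as large as the local energy, and estimating it is the hard part of [2, 4, 6]. We instead make the cutoff a function of a quantity $h$ that is constant when $u$ is a bubble. Its gradient is then itself linear in $D,E,T$, so the error is *quadratic* and can be absorbed where $u$ is large. A truncation handles the region where $u$ is small.

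The tensors and the vector field of §2 are due to Jerison and Lee, and formulas (4) appear in Ma–Ou [8]. Weights depending on the solution, of a different kind, are used in [2, 4], following Ou [9]. Passing to the osculating bubble is analogous to Epstein's construction [3] in conformal geometry. The Euclidean counterpart of Theorem 1 is the theorem of Caffarelli, Gidas and Spruck [1].

## 2. The Jerison–Lee identity

For $\mathbb C^n$-valued functions put $\langle U,W\rangle=U_\alpha\overline{W_\alpha}$ and $\operatorname{div}W=Z_{\bar\alpha}W_\alpha$. For a scalar function put $\partial\varphi=(\varphi_\alpha)_\alpha$. Then
$$
\operatorname{div}(\varphi W)=\varphi\operatorname{div}W+\langle W,\partial\bar\varphi\rangle .
$$
We have $[Z_{\bar\beta},Z_\alpha]=2i\delta_{\alpha\beta}\partial_t$. The $Z_\alpha$ commute with each other and with $\partial_t$, and so do the $Z_{\bar\alpha}$.

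Set
$$
p=\partial f,\qquad A=|p|^2+e^{2f},\qquad g=A-if_t .
$$
Equation (1) says $-\Delta f=2nA$. Since $f_{\alpha\bar\alpha}=\frac12\Delta f+inf_t$, this is the same as
$$
\operatorname{div}p=-ng. \tag{2}
$$
Consequently
$$
f_{\alpha\beta}=D_{\alpha\beta}+2f_\alpha f_\beta,\qquad 
f_{\alpha\bar\beta}=E_{\alpha\bar\beta}-g\,\delta_{\alpha\beta},\qquad 
f_{\bar\beta\alpha}=E_{\alpha\bar\beta}-\bar g\,\delta_{\alpha\beta}. \tag{3}
$$
The matrix $D$ is symmetric, and $E$ is Hermitian and trace-free. Define the vectors
$$
X_\alpha=D_{\alpha\beta}f_{\bar\beta},\qquad Y_\alpha=E_{\alpha\bar\beta}f_\beta,\qquad G=i\,\partial f_t+gp,\qquad T=G+X-Y .
$$
Note that $\langle Y,p\rangle$ is real and that $|X|^2+|Y|^2\le |p|^2S$.

By (3), $\partial A=X+Y+gp$. Adding and subtracting $i\,\partial f_t=G-gp$ gives
$$
\partial\bar g=T+2Y,\qquad \partial g=2X-T+2gp. \tag{4}
$$

Finally, let $\rho=e^{2(n-1)f}$ and
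$$
\operatorname{div}_\rho W=\rho^{-1}\operatorname{div}(\rho W)=\operatorname{div}W+2(n-1)\langle W,p\rangle .
$$
This operator obeys the same product rule as $\operatorname{div}$.

**Lemma 3.** *We have*
$$
Z_{\bar\alpha}D_{\alpha\beta}=(n+2)T_\beta-2(n+1)X_\beta \tag{5}
$$
*and*
$$
\begin{aligned}
\operatorname{div}_\rho X&=|D|^2+\langle (n+2)T-2X,p\rangle,\\
\operatorname{div}_\rho Y&=|E|^2-(n-1)\langle p,T\rangle,\\
\operatorname{Im}\operatorname{div}_\rho T&=0 .
\end{aligned}\tag{6}
$$

*Proof.* Commuting derivatives and using (2)–(4), we find $Z_{\bar\alpha}E_{\alpha\bar\beta}=(1-n)g_{\bar\beta}$ and
$$
\begin{aligned}
Z_{\bar\alpha}D_{\alpha\beta}&=(-ng_\beta+2if_{t\beta})+2ngf_\beta-2(Y_\beta-gf_\beta)\\
&=-n(2X-T)_\beta+2(G-Y)_\beta .
\end{aligned}
$$
Since $G-Y=T-X$, this is (5). The product rule and (2)–(4) now give
$$
\begin{aligned}
\operatorname{div}X&=|D|^2+\langle (n+2)T-2nX,p\rangle,\\
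\operatorname{div}Y&=|E|^2-(n-1)\langle p,T+2Y\rangle,\\
\operatorname{div}G&=-n(ig_t+g^2)+\langle p,T+2Y\rangle .
\end{aligned}
$$
The first two formulas of (6) follow. For the third, note that
$$
A_t=2\operatorname{Re}\langle\partial f_t,p\rangle+2e^{2f}f_t=2\operatorname{Im}\langle G,p\rangle+2Af_t .
$$
Hence $\operatorname{Im}(ig_t+g^2)=A_t-2Af_t=2\operatorname{Im}\langle G,p\rangle$. Using $G+X=T+Y$, we get
$$
\begin{aligned}
\operatorname{Im}\operatorname{div}T&=\operatorname{Im}\big\langle -2nG-T+(n+2)T-2nX-(n-1)T,\ p\big\rangle\\
&=-2(n-1)\operatorname{Im}\langle T,p\rangle. \qquad\square
\end{aligned}
$$

**Lemma 4 (Jerison–Lee).** *The field $V_0=\bar gX+gY-3if_tT$ satisfies*
$$
\operatorname{Re}\operatorname{div}_\rho V_0\ge\tfrac17\big(AS+|T|^2\big).
$$

*Proof.* Let $\theta=\operatorname{Re}\langle T,gp\rangle$. By (4), (6) and $i\,\partial f_t=G-gp$,
$$
\begin{aligned}
\operatorname{Re}\operatorname{div}_\rho(\bar gX)&=A|D|^2+\operatorname{Re}\langle X,2X-T\rangle+(n+2)\theta,\\
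\operatorname{Re}\operatorname{div}_\rho(gY)&=A|E|^2+\operatorname{Re}\langle Y,2Y+T\rangle-(n-1)\theta,\\
\operatorname{Re}\operatorname{div}_\rho(-3if_tT)&=3\operatorname{Re}\langle T,T-X+Y\rangle-3\theta .
\end{aligned}
$$
The terms in $\theta$ cancel in the sum, which is the Jerison–Lee identity:
$$
\operatorname{Re}\operatorname{div}_\rho V_0=AS+2|X|^2+2|Y|^2+3|T|^2+4\operatorname{Re}\langle T,Y-X\rangle .
$$
We have $4|T||X|\le\frac75|T|^2+\frac{20}7|X|^2$, and likewise for $Y$. So the right side is at least $AS-\frac67(|X|^2+|Y|^2)+\frac15|T|^2$. Since $|X|^2+|Y|^2\le AS$, the lemma follows. $\square$

## 3. A function that is constant on bubbles

Let $\omega=|z|^2+it$. Then $|\omega|=|\xi|^2$, $\omega_\alpha=0$ and $\omega_{\bar\alpha}=2z_\alpha$.

**Lemma 5.** *Let $\kappa\ge0$ be a locally Lipschitz function, and put*
$$
\gamma=g+\kappa,\qquad q=\frac{1+2z_\beta f_\beta}{\gamma},\qquad h=\omega+q .
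$$
*Wherever $\kappa$ is differentiable,*
$$
\begin{aligned}
\gamma h_\alpha&=2D_{\alpha\beta}z_\beta-q\,(2X-T+\partial\kappa-2\kappa p)_\alpha,\\
\gamma h_{\bar\alpha}&=2E_{\beta\bar\alpha}z_\beta+2\kappa z_\alpha-q\,\overline{(T+2Y+\partial\kappa)_\alpha}.
\end{aligned}\tag{7}
$$

*Proof.* Since $\operatorname{Re}\gamma>0$, the function $q$ is well defined. Differentiating $\gamma q=1+2z_\beta f_\beta$ and using (3) gives
$$
(\gamma q)_\alpha=2D_{\alpha\beta}z_\beta+2\gamma qf_\alpha,\qquad 
(\gamma q)_{\bar\alpha}=2E_{\beta\bar\alpha}z_\beta-2gz_\alpha .
$$
Therefore
$$
\gamma h_\alpha=2D_{\alpha\beta}z_\beta-q(\gamma_\alpha-2\gamma f_\alpha),\qquad 
\gamma h_{\bar\alpha}=2E_{\beta\bar\alpha}z_\beta+2\kappa z_\alpha-q\gamma_{\bar\alpha}.
$$
Now insert (4). $\square$

In particular, if $\kappa=0$ and $D,E,T$ vanish, then $h$ is constant. We will see in §5 that $ih$ is then the parameter $\lambda$ of the bubble.

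## 4. Proof of Theorem 2

Replacing $u$ by $R^nu(Rz,R^2t)$ preserves (1) and replaces $u^2S$ by $R^{2n+4}(u^2S)(Rz,R^2t)$. The dilation has Jacobian $R^{2n+2}$, so it suffices to treat $R=1$.

On $B=B_1$ let $d=1-|\omega|^2$. There $0<d\le1$, $|z|\le1$ and $|\partial d|\le2$. Let $\Lambda\ge12$ be a constant, to be fixed in Step 3. We use the functions $\gamma,q,h$ of Lemma 5 with
$$
k=\frac{\Lambda}{d},\qquad \kappa=(k^2-e^{2f})_+ .
$$
Thus $\gamma=|p|^2+\max(e^{2f},k^2)-if_t$, so that $|\gamma|\ge A+\kappa\ge k^2+|p|^2$ and $|\gamma|\ge|f_t|$.

The quantity to be estimated and the error term are, respectively,
$$
N=\big((A+\kappa)S+|T|^2\big)^{1/2},\qquad M=k^2(k+|p|)\,\mathbf 1_{\{e^f<k\}} .
$$
From the definitions and $|\partial k|\le 2k^2/\Lambda\le k^2$, we have almost everywhere in $B$
$$
|X|,\ |Y|,\ |T|,\ k|D|,\ k|E|\ \le N,\qquad \kappa(k+|p|)\le M,\qquad |\partial\kappa|\le2M. \tag{8}
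$$

**Step 1: the vector field.** Let
$$
V=V_0+\kappa(X+Y)=\bar\gamma X+\gamma Y-3if_tT .
$$
By (6) and (8),
$$
\begin{aligned}
\operatorname{Re}\operatorname{div}_\rho\big(\kappa(X+Y)\big)&=\kappa S+\kappa\operatorname{Re}\langle3T-2X,p\rangle+\operatorname{Re}\langle X+Y,\partial\kappa\rangle\\
&\ge\kappa S-9MN .
\end{aligned}
$$
Together with Lemma 4 and (8), this gives
$$
\operatorname{Re}\operatorname{div}_\rho V\ge\tfrac17N^2-9MN,\qquad |V|\le5|\gamma|N. \tag{9}
$$

**Step 2: the cutoff.** Let $\psi=1-|h|^2$. We have
$$
|q|\le\frac{1+2|p|}{k^2+|p|^2}\le\frac2k\le\frac d6 .
$$
Hence $|\psi-d|\le 2|q|+|q|^2\le d/2$, and so
$$
d/2\le\psi\le2d,\qquad |h|<1. \tag{10}
$$
By (7), (8) and $|q|\le 2/k$, both $|\gamma||\partial h|$ and $|\gamma||\partial\bar h|$ are at most $8(N+M)/k$. Therefore
$$
|\partial\psi|\le|\partial h|+|\partial\bar h|\le\frac{16(N+M)}{k|\gamma|}.
$$
This is the key point: the factor $|\gamma|$, over which we have no control, cancels against the one in (9). Since $1/k=d/\Lambda\le2\psi/\Lambda$, we obtain
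$$
|V|\,|\partial\psi|\le\frac{160}{\Lambda}\,\psi\,N(N+M). \tag{11}
$$

**Step 3: integration.** Fix $s=2n+4$ and $\Lambda=14\cdot160\,s$. By (9) and (11), almost everywhere in $B$,
$$
\begin{aligned}
\operatorname{Re}\operatorname{div}_\rho(\psi^sV)&\ge\psi^s\operatorname{Re}\operatorname{div}_\rho V-s\psi^{s-1}|V||\partial\psi|\\
&\ge\psi^s\big(\tfrac1{14}N^2-10MN\big)\\
&\ge\psi^s\big(\tfrac1{28}N^2-700M^2\big).
\end{aligned}\tag{12}
$$

The fields $Z_{\bar\alpha}$ have zero Euclidean divergence. Hence $\int_B\operatorname{div}W=0$ whenever $W$ is Lipschitz on $\overline B$ and vanishes on the boundary.

This applies to $W=\rho\psi^sV$. Indeed, $d^2\kappa=(\Lambda^2-d^2e^{2f})_+$ is Lipschitz on $\overline B$, and hence so are $d^2V$ and $d^2\gamma$. Because $|d^2\gamma|\ge\Lambda^2$, the functions $q/d^2$ and $\psi/d$ are Lipschitz too. So $W=d^{s-2}\rho\,(\psi/d)^s\,(d^2V)$ is Lipschitz and vanishes on the boundary.

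Multiply (12) by $\rho$ and integrate. With $C$ denoting constants that depend only on $n$, we get
$$
\int_B\psi^s\rho N^2\le C\int_B\psi^s\rho M^2 .
$$
On the left, $\rho N^2\ge e^{2nf}S=u^2S$ and $\psi\ge d/2$. On the right, $\rho\le k^{2n-2}$ wherever $M\ne0$, so by (10)
$$
\psi^s\rho M^2\le2(\psi k)^s\big(1+k^{-2}|p|^2\big)\le2(2\Lambda)^s\big(1+d^2|p|^2\big).
$$
Thus
$$
\int_Bd^su^2S\le C\int_B\big(1+d^2|p|^2\big). \tag{13}
$$

It remains to apply the classical logarithmic Caccioppoli argument. From $\int_B\operatorname{div}(d^2p)=0$ and (2),
$$
\int_Bd^2|p|^2\le n\int_Bd^2A=2\int_Bd\operatorname{Re}\langle p,\partial d\rangle\le4\int_Bd\,|p| .
$$
By Cauchy–Schwarz, $\int_Bd^2|p|^2\le16|B|$. Since $d\ge15/16$ on $B_{1/2}$, (13) proves Theorem 2. $\square$

## 5. Proof of Theorem 1

Letting $R\to\infty$ in Theorem 2 gives $D=E=0$ on $\mathbb H^n$. Then $X=Y=0$, and $T=0$ by (5).

A function annihilated by all $Z_\alpha$ and $Z_{\bar\alpha}$ is also annihilated by their commutators, hence by $\partial_t$, and so it is constant. We apply this twice.

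First, put $w=1/g$. By (4), $w_{\bar\alpha}=0$ and $w_\alpha=-2wf_\alpha$. So the functions $c_\beta=\bar z_\beta+wf_\beta$ satisfy
$$
Z_\alpha c_\beta=wD_{\alpha\beta}=0,\qquad Z_{\bar\alpha}c_\beta=wE_{\beta\bar\alpha}=0,
$$
and $c\in\mathbb C^n$ is constant.

Second, by Lemma 5 with $\kappa=0$, the function $h=\omega+w+2z\cdot(c-\bar z)$ equals a constant $b\in\mathbb C$. That is,
$$
w=|z|^2-it-2c\cdot z+b .
$$

Now multiply $e^{2f}=\operatorname{Re}g-|p|^2$ by $|w|^2$:
$$
e^{2f}|w|^2=\operatorname{Re}w-|c-\bar z|^2=\operatorname{Re}b-|c|^2 .
$$
Set $\lambda=ib$ and $\mu=-2ic$. Then $iw=t+i|z|^2+\mu\cdot z+\lambda$, and
$$
\operatorname{Im}\lambda-|\mu|^2/4=e^{2f}|w|^2>0 .
$$
Since $u=e^{nf}$, this is the formula in Theorem 1. $\square$
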